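# Finding all the stationary solutions of a neural field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural fields are nonlinear integro-differential equations for the mean activity of a piece of cortex. Their stationary solutions are usually computed by continuation from a trivial solution, and Veltz and Faugeras asked whether continuation in several parameters reaches all of them. We answer this question for analytic connectivities. A continuation scheme succeeds for every input if and only if it passes a linear test, whose outcome depends on the dimension of the cortex. On an interval, with a totally positive connectivity such as a Gaussian, all stationary solutions lie on one curve, obtained by varying a single boundary stimulus. On the line, the Gaussian field has an exact phase plane: a bounded stationary solution is determined by its value and slope at one point. This yields the complete list of bounded stationary solutions for every stiffness and threshold. In dimension two or more, for positive definite connectivities and for the Gaussian two-population model, no scheme with finitely many stimuli succeeds. Each one misses a stable solution for an open set of inputs.

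## 1. Introduction

Since the work of Amari [1], stationary solutions of neural field equations, also called persistent states, have served as models of working memory and of orientation tuning [3]. The predictions of such a model depend on its whole set of stable states. One therefore needs to know when a list of states is complete.

Most existing methods do not address this point. Bumps have been constructed for steep sigmoids [15, 18]. For excitatory connectivities, fronts are well understood [8] and existence results are available for bumps [6]. If the connectivity has a rational Fourier transform, the problem reduces to an ordinary differential equation [16], but this excludes the Gaussian. Herrmann and Matthies [11] point out that only for the exponential kernel are all solutions described by planar methods. They prove uniqueness of unimodal solutions for a piecewise linear rate. Uniqueness theorems for other nonlocal equations [9, 12, 24] concern positive decaying solutions.

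Veltz and Faugeras [23] studied the set of persistent states globally, on a bounded cortex. They observed that continuation in the stiffness of the sigmoid misses some branches. They proposed to vary also the contrast of the input and an offset of the firing rate, and left open whether this scheme finds every solution.

We answer this question, for their scheme and for any enlargement of it by finitely many stimuli of variable amplitude.

- A scheme finds all states for all inputs exactly when no null vector of an adjoint linearized equation is orthogonal to all its stimuli. Otherwise it misses a *stable* state for an open set of inputs (Theorem 3.2).
- On an interval, one stimulus is enough if certain minors of the connectivity are nonnegative. For positive definite connectivities this condition is also necessary (Theorems 4.1 and 4.2). The Gaussian satisfies it, although the scheme of [23] fails for this kernel.
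- On the line, the bounded states of the Gaussian field are orbits of a planar system, for any nondecreasing rate. No decay, symmetry or periodicity is assumed (Theorems 5.2 and 5.3).
- In dimension at least two, no finite number of stimuli is enough (Theorem 6.1). This covers the Gaussian two-population model of [23].

Several ideas come from elsewhere. The sufficiency of the linear test is a Hadamard-type argument, used in finite dimension by Diener [7]. The signs of Fredholm minors belong to the theory of oscillation kernels [10, 13], which Pimbley applied to nonlinear eigenvalue problems [19]. Planar reductions were known for cyclic feedback systems [17] and for some fourth-order equations [4]. Section 6 uses a small-scale limit familiar for kernel matrices [2]. The contrast between one and two dimensions parallels the one known for scalar parabolic equations [20].

Section 2 fixes the setting and section 3 establishes the test. Sections 4, 5 and 6 treat the interval, the line and the ring, and the planar cortex. Three technical proofs are in the appendices.

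## 2. General framework

### 2.1. The equation

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, and let $p\in\{1,2\}$ be the number of populations. We consider
$$\dot V=-V+J\cdot S(\lambda V)+I,\qquad (J\cdot U)(r)=\int_\Omega J(r,r')U(r')\,dr',\tag{2.1}$$
in the space $\mathcal F=C(\overline\Omega,\mathbb R^p)$, with the supremum norm $\|\cdot\|$. Here $S(z)=1/(1+e^{-z})$ acts on each component, $\lambda\ge0$ is the stiffness, and the input $I\in\mathcal F$ includes the thresholds. **The matrix kernel $J$ is assumed real analytic near $\overline\Omega\times\overline\Omega$.**

We regard $\mathbb R^p$-valued functions as scalar functions on $p$ copies of $\Omega$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $J^*$ for the adjoint. Both $J$ and $J^*$ turn weakly convergent sequences of $L^2$ into uniformly convergent ones. By Schauder's theorem, persistent states exist for every $\lambda$ and $I$, and they form a compact set. A state is *stable* if the spectrum of the linearization lies in the open left half-plane.

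A scalar kernel is *positive at* $r_0$ if, for every $N$, the matrix
$$A_N=\Big(\frac{\partial_r^\alpha\partial_{r'}^\beta J(r_0,r_0)}{\alpha!\,\beta!}\Big)_{|\alpha|,|\beta|\le N}\tag{2.2}$$
satisfies $\xi\cdot A_N\xi>0$ for $\xi\neq0$. We call it *positive definite* if it is symmetric, positive at each point of $\Omega$, and its matrices $(J(r_i,r_j))$ at distinct points are positive definite.

Even convolution kernels with a nonzero, nonnegative, exponentially decaying Fourier transform are positive definite. Examples are the Gaussians, and the differences of Gaussians with narrower excitation and nonnegative total mass.

### 2.2. Continuation schemes

Let $E\subset\mathcal F$ be a finite-dimensional space, whose elements we call *stimuli*. The associated scheme follows the solutions of
$$V=J\cdot S(\lambda V)+\varepsilon I+e,\qquad \lambda\ge0,\quad\varepsilon\in\mathbb R,\quad e\in E.\tag{2.3}$$
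Let $\mathcal B(I)$ be the set of all solutions $(V,\lambda,\varepsilon,e)$. Let $\Sigma(\lambda,I)$ be the set of solutions $(V,e)$ with $\lambda$ fixed and $\varepsilon=1$. The persistent states correspond to $\varepsilon=1$, $e=0$. The three-parameter scheme of [23] is the case $E=\mathbb R\,J\cdot\mathbf 1$.

Equation (2.3) is explicit when $\lambda=0$, and continuation starts there.

**Definition 2.1.** A persistent state is *hidden* if its connected component in $\mathcal B(I)$ does not meet $\{\lambda=0\}$.

No path-following strategy within the scheme can reach a hidden state.

## 3. Connectedness of the set of persistent states

### 3.1. A linear test

**Definition 3.1.** A *mode* is a pair $(w,\varphi)$ with $0\le w\in L^\infty$, $0\neq\varphi\in\mathcal F$ and $\varphi=J^*\cdot(w\varphi)$. The space $E$ *detects* the mode if $w\varphi$ is not orthogonal to $E$.

This notion involves neither the sigmoid nor the input.

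**Theorem 3.2.** *Let $p=1$ and let the stimuli be analytic in $\Omega$. The following are equivalent.*

(a) *$E$ detects every mode.*

(b) *$\Sigma(\lambda,I)$ is connected for all $\lambda$ and $I$.*

*If $J$ has infinite rank and $J\cdot\mathbf 1\in E$, they are also equivalent to:*

(c) *No input has a hidden state.*

*In that case, if* (a) *fails, every input in some nonempty open subset of $\mathcal F$ has a stable hidden state.*

Thus the freedom to vary $\lambda$ and $\varepsilon$ never makes up for a failure of (a). The theorem follows from the next two propositions, which allow $p=2$ and continuous stimuli.

### 3.2. When every mode is detected

**Proposition 3.3.** *If $E$ detects every mode, then each $\Sigma(\lambda,I)$ is homeomorphic to $E$, and no state is hidden.*

*Proof.* Fix $\Lambda>0$. For $0\le w\le\Lambda$ define $L_w:L^2\times E\to L^2$ by
$$L_w(h,e)=h-J\cdot(wh)-e.$$
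Its adjoint is $L_w^*\psi=(\psi-wJ^*\cdot\psi,\,-\Pi\psi)$, where $\Pi$ is the orthogonal projection on $E$.

We claim that $L_w^*$ is bounded below, uniformly in $w$. Otherwise there are unit vectors $\psi_n$ and weights $w_n$ with $L_{w_n}^*\psi_n\to0$. Along a subsequence, $\psi_n\rightharpoonup\psi$, $w_n\rightharpoonup w$, and $J^*\cdot\psi_n\to\varphi=J^*\cdot\psi$ uniformly. Then $\psi_n-w_n\varphi\to0$ in $L^2$. Hence $\varphi\ne0$, $\psi=w\varphi$ and $\Pi\psi=0$. This is an undetected mode, a contradiction.

The right inverse $R_w=L_w^*(L_wL_w^*)^{-1}$ is therefore bounded and Lipschitz in $w\in L^\infty$. If $(h,e)=R_wg$, then $h=g+J\cdot(wh)+e$. So the same is true of $R_w:\mathcal F\to\mathcal F\times E$.

Consider, for $\lambda\in[0,\Lambda]$, the differential equation
$$\frac{d}{d\lambda}(V,e)=R_{\lambda S'(\lambda V)}\big[J\cdot(S'(\lambda V)V)\big].$$
Its right side is locally Lipschitz and grows at most linearly, so its flow is global in both directions. The flow conserves $V-J\cdot S(\lambda V)-e$. It thus maps the affine space $\Sigma(0,I)\simeq E$ homeomorphically onto $\Sigma(\lambda,I)$, along paths in $\mathcal B(I)$. ∎

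### 3.3. When a mode is not detected

**Proposition 3.4.** *Let $(w,\varphi)$ be a mode that $E$ does not detect. Assume either that $w\varphi\ne0$ almost everywhere, or that $p=1$ and the stimuli are analytic.*

1. *Some $\Sigma(\lambda,I)$ is disconnected.*
2. *If $J$ has infinite rank and $J\cdot\mathbf 1\in E$, there is a nonempty open set of inputs having a stable hidden state.*

A finely mixed input acts as a local distribution of thresholds, and so changes the effective rate function. We choose this function so that the effective equation has an isolated solution. We then place a stable state next to it.

*Proof.* We begin with part 2. Put $\psi=w\varphi$, so that $\langle\psi,J\cdot U\rangle=\langle\varphi,U\rangle$ and $\psi\perp E$. In particular $\langle\varphi,\mathbf 1\rangle=0$. Since $J$ has infinite rank, a small continuous perturbation $f$ of the constant $1/2$ satisfies
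$$0<f<1,\qquad\langle\varphi,f\rangle=0,\qquad y:=J\cdot f\notin E.$$

*Step 1: the effective equation.* The triples $(\eta,\tau,e)\in\mathcal F\times\mathbb R\times E$ with
$$\eta+\tau y=J\cdot(w\eta)+e\tag{3.1}$$
form a finite-dimensional space. The form $\int w\varphi^2\eta^2$ is positive definite on it. Indeed, if the form vanishes, then $\eta=0$ almost everywhere on $\{\psi\neq0\}$. Under either assumption this gives $\eta\equiv0$. Then $\tau=0$ and $e=0$, because $y\notin E$. Choose $M>0$ such that, on this space,
$$|\tau\langle\psi,\eta\rangle|\le\frac M2\int w\varphi^2\eta^2.\tag{3.2}$$

For $|t|\le t_0$ set
$$G(r,t)=f(r)+w(r)t+Mw(r)\varphi(r)t^2,$$
where $t_0<1/2$ is so small that $G$ is nondecreasing in $t$, with values in $(0,1)$. Extend $G$ affinely to the value $0$ at $t=-1$ and $1$ at $t=1$, and by constants beyond. For $\sigma\ge0$ put
$$G_\sigma(\eta)(r)=\int_{\mathbb R}G(r,\eta(r)+\sigma z)\,S'(z)\,dz.$$
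The effective equation is
$$\varepsilon(y+\eta)=J\cdot G_\sigma(\eta)+e.\tag{3.3}$$
We measure its solutions by $\rho=\|\eta\|+|\varepsilon-1|+\|e\|+\sigma$.

*Step 2: there is $\rho_0\in(0,1/2)$ such that no solution has $0<\rho\le\rho_0$.* Let $\kappa=\int z^2S'(z)\,dz$. As $S'$ is even and decays exponentially, for small $\rho$ we have
$$G_\sigma(\eta)=f+w\eta+Mw\varphi(\eta^2+\kappa\sigma^2)+O(\sigma^3).$$
Pair (3.3) with $\psi$ and use $\langle\psi,y\rangle=\langle\varphi,f\rangle=0$. This gives
$$(\varepsilon-1)\langle\psi,\eta\rangle=M\int w\varphi^2(\eta^2+\kappa\sigma^2)+O(\sigma^3).\tag{3.4}$$

Suppose there are solutions with $0<\rho_n\to0$. By (3.3) and the compactness of $J$, a subsequence of $(\eta_n,\varepsilon_n-1,e_n,\sigma_n)/\rho_n$ converges to a nonzero limit $(\eta,\tau,e,\sigma)$. It satisfies (3.1) and, by (3.4),
$$\tau\langle\psi,\eta\rangle=M\int w\varphi^2(\eta^2+\kappa\sigma^2).$$
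By (3.2) the limit is zero, a contradiction.

*Step 3: the inputs.* Lemma A.1 provides simple functions $U_n$, never equal to zero, with the following property. If $W_n-U_n\to0$ in measure, $\eta_n\to\eta$ in $\mathcal F$, and $0<\sigma_n\to\sigma$, then
$$S\big((W_n+\eta_n)/\sigma_n\big)\rightharpoonup G_\sigma(\eta).\tag{3.5}$$
Choose $\lambda_n\to\infty$ with $\int\lambda_nS'(\lambda_nU_n)\to0$. Then choose smooth $V_n$ with $\|V_n-U_n\|_{L^1}\le\lambda_n^{-3}$, and set
$$I_n=V_n-J\cdot S(\lambda_nV_n).$$
By construction $V_n$ is a persistent state for $(\lambda_n,I_n)$. We still have $\int\lambda_nS'(\lambda_nV_n)\to0$, so the linearization at $V_n$ tends to $-\mathrm{Id}$ in norm. Hence $V_n$ is stable for large $n$. By (3.5), $J\cdot S(\lambda_nV_n)\to y$ uniformly.

*Step 4: these states are hidden.* For a solution of (2.3) with $\lambda,\varepsilon>0$, put
$$\eta=V/\varepsilon-I-y,\qquad\sigma=1/(\lambda\varepsilon),$$
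and define $\rho$ as before. Equation (2.3) becomes
$$\varepsilon(y+\eta)=J\cdot S\big((I+y+\eta)/\sigma\big)+e.$$

For large $n$, no input with $\|I-I_n\|\le1/n$ has a solution with $\rho=\rho_0$. Otherwise we could extract a sequence of such solutions along which $(\eta,\varepsilon,e,\sigma)$ converges. Along it $I+y-U_n\to0$ in measure. By (3.5) the limit would solve (3.3) with $\rho=\rho_0$, against Step 2.

For these inputs, $\{\rho<\rho_0\}$ is open and closed in $\mathcal B(I)$, and $\lambda>1$ on it. When $I=I_n$ and $n$ is large, it contains $(V_n,\lambda_n,1,0)$. By the implicit function theorem, this stable state persists for $I$ near $I_n$. This proves part 2.

For part 1, repeat the argument with $f=1/2$, keeping $\varepsilon=1$ and $\tau=0$. The conditions $\langle\varphi,f\rangle=0$ and $y\notin E$ are then unnecessary. We obtain a nonempty open and closed subset of $\Sigma(\lambda_n,I_n)$ on which $\|e\|<\rho_0$. It is a proper subset, since solutions exist for every $e$. ∎

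**Corollary 3.5.** *For one population with a Gaussian connectivity on an interval, the scheme of* [23] *has stable hidden states for a nonempty open set of inputs.*

*Proof.* Center the interval at $0$. Let $\varphi$ be an odd eigenfunction of $J$, and let $w$ be the inverse of its eigenvalue. Since $J\cdot\mathbf 1$ is even, this mode is not detected. ∎

## 4. One population on an interval: a single curve

The failure in Corollary 3.5 is cured by a better choice of stimulus. Let $p=1$ and $\Omega=(a,b)$. For two lists of points $X,Y$, write $J[X;Y]=\det(J(x_i,y_j))$. Consider the condition
$$J[a,x_1,\dots,x_n;\ x_1,\dots,x_n,b]\ge0\quad\text{for all }n\ge0,\ a<x_1<\dots<x_n<b.\tag{T}$$
It holds if $J$ is *totally positive*, meaning that $J[X;Y]\ge0$ for all increasing lists. The kernel $e^{xy}$ is totally positive [13]. So are the Gaussian and the heterogeneous kernels $\alpha(x)\beta(y)e^{-(x-y)^2/2\ell^2}$ with $\alpha,\beta>0$. Symmetry is not required.

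**Theorem 4.1.** *Assume* (T), *and that neither $J(a,\cdot)$ nor $J(\cdot,b)$ vanishes identically. For every $\lambda>0$ and $I\in\mathcal F$, the solutions $(V,c)$ of*
$$V=J\cdot S(\lambda V)+I+c\,J(\cdot,b)$$
*form a single analytic curve $(V_s,c(s))$, parametrized by $s=V(a)$ in an open interval. The persistent states correspond to the zeros of $c$ and are finite in number. The derivative $c'(s)$ has the sign of the Fredholm determinant of $\mathrm{Id}-J\,\lambda S'(\lambda V_s)$.*

*Proof.* Let $w\geq0$ be bounded and nonzero. We show that the linear system
$$h-J\cdot(wh)-c\,J(\cdot,b)=g,\qquad h(a)=s\tag{4.1}$$
has a unique solution $(h,c)$ for all $(g,s)$. Using the first equation, replace the second by
$$\langle J(a,\cdot),wh\rangle+c\,J(a,b)=s-g(a).$$
We obtain a Fredholm equation on $\Omega$ with one point added. Let $D(w)$ be its determinant. For small $w$, Schur's formula gives
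$$D(w)=\det(\mathrm{Id}-Jw)\;\big[(\mathrm{Id}-Jw)^{-1}J(\cdot,b)\big](a).$$
This is Fredholm's first minor [22], so
$$D(w)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Omega^n}J[a,X;\,b,X]\prod_iw(x_i)\,dX.$$
After replacing $w$ by $zw$, both sides are entire in $z$. The last formula therefore holds for all $w$. Moving the column $b$ to the end cancels the sign:
$$D(w)=\sum_{n\ge0}\int_{x_1<\dots<x_n}J[a,X;\,X,b]\prod_iw(x_i)\,dX.$$
Every term is nonnegative. If the first term $J(a,b)$ is zero, the second is $\int J(a,x)J(x,b)w(x)\,dx$, which is positive by analyticity. Thus $D(w)>0$.

Let $E=\mathbb R\,J(\cdot,b)$. We use (4.1) three times.

- The operator $L_w$ is onto for each nonzero $w\ge0$. So $E$ detects every mode, and $\Sigma(\lambda,I)$ is connected by Proposition 3.3.
- With $w=\lambda S'(\lambda V)$, the implicit function theorem makes $V(a)$ a local analytic coordinate on $\Sigma(\lambda,I)$.
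- The difference of two solutions with the same $V(a)$ solves the homogeneous system, with $w$ a difference quotient of $S(\lambda\,\cdot)$. So the coordinate is injective.

The function $c$ is analytic, is not identically zero, and has a compact zero set. This set is therefore finite. Finally, Cramer's rule gives $c'(s)=\det(\mathrm{Id}-Jw)/D(w)$ with $w=\lambda S'(\lambda V_s)$. ∎

Condition (T) is sharp.

**Theorem 4.2.** *Let $J$ be positive definite. There is a one-dimensional space $E\subset\mathcal F$ for which all the sets $\Sigma(\lambda,I)$ are connected if and only if* (T) *holds.*

*Proof.* Theorem 4.1 gives sufficiency. If (T) fails, Lemma B.1 gives a weight $w>0$ for which $\varphi=J\cdot(w\varphi)$ has two independent solutions. Some nonzero combination of them is not detected by $E$. It is analytic, hence nonzero almost everywhere, and Proposition 3.4 applies. ∎

*Remark 1.* Suppose $J=J_0+\sum_{j\le m}X_j\otimes Y_j$, with $J_0$ as in Theorem 4.1. A mode of $J$ not detected by the $X_j$ is a mode of $J_0$. Hence the $m+1$ stimuli $J_0(\cdot,b),X_1,\dots,X_m$ suffice. For Gaussian excitation with uniform inhibition, two stimuli suffice, whatever the stiffness and the length of the cortex.

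## 5. One population on the line and on the ring: the phase plane

Let $k(x)=(2\pi)^{-1/2}e^{-x^2/2}$. With a constant input, the stationary equation on the line is
$$V=k*N(V).\tag{5.1}$$
For the logistic rate, $N(v)=AS(\lambda v)+I$ with $A,\lambda>0$. Until section 5.2, $N$ can be any nondecreasing $C^1$ function. Bounded solutions are entire functions, and all their derivatives are bounded on $\mathbb R$.

### 5.1. Reduction to two dimensions

There is now no boundary from which to start, and solutions may have infinitely many zeros. Counting sign changes is therefore not enough. We use total positivity to construct a test function instead.

**Lemma 5.1.** *Let $0\le w\in L^\infty(\mathbb R)$. A bounded nonzero solution of $\varphi=k*(w\varphi)$ has only simple real zeros.*

*Proof.* Let $H$ be the real Hilbert space with reproducing kernel $k(x-t)$. It is the Bargmann–Fock space multiplied by $e^{-z^2/2}$. Thus it consists of the entire functions, real on $\mathbb R$, for which
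$$\|g\|_H^2=C_0\iint|g(x+iy)|^2e^{-2y^2}\,dx\,dy<\infty.$$
For $m\in L^1$ we have $\langle g,k*m\rangle_H=\int gm$. Note that $\varphi$ is entire and $|\varphi(x+iy)|\le Ce^{y^2/2}$.

Suppose $\varphi$ has a zero of order $j\ge2$ at the origin. Let $l\in\{0,1\}$ have the parity of $j$. Let $Z$ be the discrete set of real points where $\varphi$ changes sign, and put
$$Z_n=Z\cap[-n,n],\qquad H_n=\{g\in H:\ g=0\text{ on }Z_n\}.$$

*The test function.* Let $f_n\in H_n$ represent the functional $g\mapsto g^{(l)}(0)$ on $H_n$. The spaces $H_n$ decrease, so $f_n$ converges in $H$ to the representative $f$ of this functional on $\bigcap H_n$. The function $\varphi(z)/z^{j-l}$ lies in this intersection, and its $l$th derivative at $0$ is nonzero. Hence $f\neq0$.

*Its sign.* In the determinant notation of section 4, the reproducing kernel of $H_n$ is
$$K_n(x,t)=\frac{k[x,Z_n;\,t,Z_n]}{k[Z_n;Z_n]}.$$
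Let $P_n(x)=\prod_{z\in Z_n}(x-z)$. Total positivity gives $K_n(x,t)P_n(x)P_n(t)\ge0$. If $l=0$, then $f_n=K_n(\cdot,0)$. If $l=1$, then $0\in Z_n$ and $f_n=\lim_{t\downarrow0}K_n(\cdot,t)/t$. In both cases $f_nP_n$ has constant sign. So $f_n\varphi$ has constant sign on $[-n,n]$, and $f\varphi$ has constant sign on $\mathbb R$.

*Orthogonality.* Let $\chi_R(z)=e^{-z^2/R^2}$ with $R\ge2$. The function $\chi_R\varphi$ lies in every $H_n$, and its $l$th derivative vanishes at $0$. Therefore $\langle f,\chi_R\varphi\rangle_H=0$. Put $m=w\varphi$ and
$$c_R(z)=\chi_R(z)\varphi(z)-k*(\chi_Rm)(z)=\int k(z-t)\big(\chi_R(z)-\chi_R(t)\big)m(t)\,dt.$$
Minkowski's inequality gives
$$\|c_R(\cdot+iy)\|_{L^2}\le Ce^{y^2/2}\int k(s)\,\|\chi_R(\cdot+iy)-\chi_R(\cdot-s)\|_{L^2}\,ds.$$
Since $\|\chi_R'(\cdot+iy)\|_{L^2}\le CR^{-1/2}(1+|y|)e^{y^2/4}$, the right side is at most $CR^{-1/2}(1+|y|)^2e^{3y^2/4}$. Hence $\|c_R\|_H=O(R^{-1/2})$, and
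$$\int fw\varphi\,\chi_R=-\langle f,c_R\rangle_H\longrightarrow0.$$
By monotone convergence, $fw\varphi=0$ almost everywhere. As $f$ is entire and nonzero, $w\varphi=0$. Then $\varphi=0$, a contradiction. ∎

**Theorem 5.2.** *Two bounded solutions of* (5.1) *with the same value and derivative at one point are identical. Every nonconstant bounded solution is of one of three types:*

1. *periodic, with one maximum and one minimum per period, and symmetric about each;*
2. *a bump or a dip, symmetric about its only critical point;*
3. *a front, with no critical point.*

*Proof.* The difference of two solutions satisfies the equation of Lemma 5.1, with $w$ a difference quotient of $N$. This proves the first statement. If $V'(x_0)=0$, it follows that $V(2x_0-x)=V(x)$. The critical points of a nonconstant solution are isolated. If there are at least two, reflection about two consecutive ones gives type 1. The remaining cases are types 2 and 3. ∎

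Thus the *phase curves* $x\mapsto(V(x),V'(x))$ of two solutions are disjoint, unless one solution is a translate of the other. If $N$ is bounded, the solutions form a compact set in $C^2_{\rm loc}$. They then all satisfy one equation $V''=g(V,V')$, with $g$ continuous on a compact subset of the plane.

### 5.2. Finding the persistent states

Now let $N(v)=AS(\lambda v)+I$. It has at most three fixed points. When there are three, $V_-<V_0<V_+$, we have $N'(V_\pm)<1<N'(V_0)$.

**Theorem 5.3.** *If $N$ has at most two fixed points, all bounded solutions of* (5.1) *are constant.*

*If it has three, the nonconstant bounded solutions, up to translation and reflection, are in bijection with an interval $(0,q^*]$. The parameter $q$ is the value of $|V'|$ where $V=V_0$. The solution is periodic for $q<q^*$. For $q=q^*$ it is a bump with limit $V_-$, a dip with limit $V_+$, or a front joining $V_-$ and $V_+$.*

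*Proof.* We have $\sup V\le N(\sup V)$ and $\inf V\ge N(\inf V)$. So $V$ lies between the extreme fixed points. If $N(V)-V$ has constant sign, then $V\ge k*V$ or $V\le k*V$. In that case $V$ is constant, because the Gaussian random walk on $\mathbb R$ is recurrent.

This proves the first statement. It also shows that, with three fixed points, a nonconstant solution takes values on both sides of $V_0$. By Theorem 5.2, the number $q(V)$ is well defined and positive, and it determines $V$ up to translation and reflection. The limits of a nonperiodic solution are fixed points, so such a solution has one of the three forms stated.

*Step 1: a nonperiodic solution $V$ has the largest possible $q$.* We may assume that $V$ decreases to $V_-$ at $+\infty$, the case of $V_+$ being symmetric. Suppose $q(W)>q(V)$. After a reflection, consider a maximal interval on which $W$ decreases through $V_0$.

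Phase curves do not meet, so on this interval $W$ is steeper than $V$ at every common level. Since $W'$ tends to zero at the ends of the interval, its range contains $(V_-,\sup V)$. Also $W>V_-$, by Theorem 5.2. Hence $W$ is a bump or a front, and decreases to $V_-$ at $+\infty$. By the symmetry of bumps, $|W'|>|V'|$ whenever the two functions take the same value.

Translate $W$ so that the decreasing parts of $V$ and $W$ cross at a point $x_1$, chosen so far out that $N'\le\theta<1$ on $[V_-,V(x_1)]$. Let $\varphi=W-V=k*(w\varphi)$. At each zero of $\varphi$, its derivative has the sign of $W'$. So $\varphi<0$ on $(x_1,\infty)$, and there is at most one other zero $z<x_1$. We have $\varphi>0$ on $(z,x_1)$ and $\varphi<0$ on $(-\infty,z)$.

Since $\varphi(z)=0$, we can write $\varphi(x)=\int K(x,t)w(t)\varphi(t)\,dt$, with
$$K(x,t)=k(x-t)-\frac{k(x-z)k(t-z)}{k(0)}=k(x-t)\big(1-e^{-(x-z)(t-z)}\big).$$
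If there is no second zero, take $z=-\infty$ and $K=k(x-t)$. For $x>x_1$, the integrand is nonnegative on $t<x_1$, and $0\le K\le k(x-t)$ on $t>x_1$. Therefore
$$\sup_{x>x_1}|\varphi|\le\theta\sup_{x>x_1}|\varphi|,$$
a contradiction.

*Step 2: all smaller values occur.* Look for solutions $V(x)=U(\pi x/T)$ with $U$ even, $2\pi$-periodic and $C^2$. This is a compact fixed point problem with parameter $T>0$. At $U=V_0$ its linearization has the simple eigenvalues $N'(V_0)e^{-n^2\pi^2/2T^2}$. For $n\ge1$, the $n$th one crosses $1$ transversally at a value $T=nT_1$.

Consider the closure of the set of solutions other than $V_0$, and its component $\mathcal C$ through $(V_0,T_1)$. By the global bifurcation theorem [21, 14], either $\mathcal C$ is not compact, or it contains $(V_0,nT_1)$ for some $n\ge2$.

Lemma 5.1, applied to $V'$, shows that the critical points of nonconstant solutions are nondegenerate. Their number in a period of $U$ is thus locally constant. It equals $2n$ near $(V_0,nT_1)$. No bifurcation occurs from $V_\pm$, since $N'(V_\pm)<1$. So this number is $2$ throughout $\mathcal C\setminus\{(V_0,T_1)\}$, and $\mathcal C$ is not compact. The inequality
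$$\|U'\|_{L^2}\le e^{-\pi^2/2T^2}(\max N')\,\|U'\|_{L^2}$$
bounds $T$ below, and the solutions are uniformly bounded. Hence $T$ is unbounded on $\mathcal C$.

By connectedness, $q$ takes on $\mathcal C$ all values in $(0,q^*)$, where $q^*=\sup_{\mathcal C}q$. Choose solutions in $\mathcal C$ with $T\to\infty$, translated so that $V(0)=V_0$. Their values of $q$ stay away from $0$, because $q$ determines the solution and small values of $q$ are already taken near $T_1$. A subsequence converges locally uniformly to a nonconstant solution that is monotone on a half-line. By Step 1 its value of $q$ is maximal among all solutions, and so equals $q^*$. ∎

### 5.3. The ring with uniform inhibition

On $\mathbb R/P\mathbb Z$, take a constant input and the connectivity $Ak_P(x-y)-B$. Here $k_P$ is the periodized Gaussian, $A>0$ and $B\in\mathbb R$.

**Corollary 5.4.** *For every stiffness, each nonconstant persistent state consists of $n$ identical, symmetric, equally spaced peaks. It is unstable if $n\ge2$.*

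*Proof.* For a given state, the inhibition is an additive constant. So the state is a periodic solution of an equation (5.1), and Theorem 5.2 gives its shape.

Put a peak at $0$ and let $w=\lambda S'(\lambda V)$. On odd functions, $Jw$ has the kernel
$$A\big(k_P(x-y)-k_P(x+y)\big)w(y),\qquad x,y\in(0,P/2).$$
It is positive, because $k_P$ is strictly decreasing on $[0,P/2]$. The function $V'$ is an eigenfunction with eigenvalue $1$, and it changes sign in $(0,P/2)$ if $n\ge2$. By the Perron–Frobenius theorem for positive kernels, the principal eigenvalue then exceeds $1$. ∎

## 6. One or two populations on a planar cortex: hidden states

**Theorem 6.1.** *Let $d\ge2$, and let $J_{11}$ be positive at some point of $\Omega$. If $p=2$, assume also that $J_{12}^*$ is injective on $L^\infty(\Omega)$. Then for every finite-dimensional space $E\subset\mathcal F$ there is a nonempty open set of inputs having a stable hidden state.*

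The hypotheses hold for every positive definite connectivity. They also hold for the excitatory–inhibitory model with Gaussian kernels in [23, section 6], for all values of its weights and widths.

*Proof.* Enlarging $E$, we may assume $J\cdot\mathbf 1\in E$. The matrices (2.2) are invertible, so $J$ has infinite rank. By Proposition 3.4, it is enough to find an undetected mode with $w\varphi\neq0$ almost everywhere. We construct a sphere of modes and apply the Borsuk–Ulam theorem.

Put the point of positivity at $0$ and fix $N>\dim E$. Choose a constant $w_0>0$ so small that $K=(\mathrm{Id}-w_0J)^{-1}J$ exists and the matrix $A=A_N$ of its smooth kernel $K_{11}$ is still positive.

Let $Q=(-1,1)^d$, and let $\mathcal P_N$ be the space of polynomials of degree at most $N$. Let $\mathbb S$ be the unit sphere of the orthogonal complement of $\mathcal P_{N-1}$ in $\mathcal P_N$, for the product of $L^2(Q)$. Since $d\geq2$, this sphere has dimension at least $N$.

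*Step 1: prescribing a Taylor polynomial.* For $\Psi\in C_c(Q)$ and small $\delta>0$, let $\psi(r)=\delta^{-d}\Psi(r/\delta)$, placed in the first population. Put $\varphi=K^*\cdot\psi$. Given $P=\sum p_\beta x^\beta\in\mathbb S$, we require
$$\partial^\beta\varphi_1(0)/\beta!=\delta^{2N-|\beta|}p_\beta,\qquad|\beta|\le N.\tag{6.1}$$
Define
$$h_\alpha(r)=\sum_{|\beta|\le N}(A^{-1})_{\beta\alpha}\frac{\partial^\beta_{r'}K_{11}(r,0)}{\beta!}=r^\alpha+O(|r|^{N+1}).$$
Then (6.1) is equivalent to the following conditions, for $|\alpha|\le N$:
$$\int_Q\delta^{-|\alpha|}h_\alpha(\delta x)\Psi(x)\,dx=\delta^{N-|\alpha|}\sum_{|\beta|\le N}(A^{-1})_{\beta\alpha}\,\delta^{N-|\beta|}p_\beta.\tag{6.2}$$
As $\delta\to0$, they become $\int g\Psi=m_P(g)$ for all $g\in\mathcal P_N$. Here the functional $m_P$ vanishes on $\mathcal P_{N-1}$, and
$$m_P(x^\alpha)=\sum_{|\beta|=N}(A^{-1})_{\beta\alpha}p_\beta\quad\text{for }|\alpha|=N.$$
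Since $A^{-1}$ is positive and $P$ has degree exactly $N$, we have $m_P(P)>0$.

*Step 2: solving with the sign of $P$.* Consider the convex cone of functionals $g\mapsto\int g\Psi$ on $\mathcal P_N$, where $\Psi\in C_c(Q\setminus\{P=0\})$ and $\Psi P\ge0$. By Lemma C.1 its dual cone is $\mathbb R_+P$. Its closure is therefore the half-space $\{m:m(P)\ge0\}$. Being convex, the cone contains the open half-space.

So for each $P_0\in\mathbb S$, the functional $m_{P_0}$ is a combination, with positive coefficients, of a basis of $\mathcal P_N^*$ given by such functions $\Psi_1,\dots,\Psi_L$. For $P$ near $P_0$ and $\delta$ small, (6.2) has a unique solution in their span. Its coefficients are positive and continuous in $P$.

Cover $\mathbb S$ by finitely many such neighborhoods and glue these solutions with a partition of unity. Then replace the result $\Psi_P$ by $(\Psi_P-\Psi_{-P})/2$. Both operations preserve (6.2). For small $\delta$ we obtain a continuous odd map $P\mapsto\Psi_P$ such that
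$$\Psi_PP\ge0,\qquad|\Psi_P|\le C,\qquad|P|\ge c\ \text{ on }\operatorname{supp}\Psi_P,$$
with $c,C>0$ independent of $P$ and $\delta$.

*Step 3: these functions give modes.* By (6.2), $\int x^\alpha\Psi_P=O(\delta^{N-|\alpha|})$ for $|\alpha|\le N$. Taylor expansion of $K_{11}$ in its first variable then shows that $\varphi_1=O(\delta^N)$ in $C^{N+1}$ near $0$. Together with (6.1), this gives
$$\varphi_1(\delta x)=\delta^{2N}\big(P(x)+O(\delta)\big),$$
uniformly in $x\in Q$ and $P\in\mathbb S$.

Fix $\delta$ small. On the support of $\psi$, the function $\varphi_1$ is bounded away from zero and $\psi\varphi_1\ge0$. Put $w=w_0+\psi/\varphi_1$ there, and $w=w_0$ elsewhere. This weight is positive and bounded, and the definition of $K$ gives
$$\varphi=J^*\cdot(w_0\varphi+\psi)=J^*\cdot(w\varphi).$$

*Step 4: one of them is not detected.* The orthogonal projection of $w\varphi=w_0\varphi+\psi$ on $E$ is a continuous odd function of $P\in\mathbb S$. Since $\dim\mathbb S\ge\dim E$, it vanishes somewhere, by the Borsuk–Ulam theorem.

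For this mode, $\varphi_1$ is analytic and not identically zero. If $p=2$, the same is true of $\varphi_2$, since otherwise $J_{12}^*\cdot(w\varphi)_1=0$. Thus $w\varphi\ne0$ almost everywhere. ∎

*Remark 2.* The dimension enters only through $\mathbb S$. On an interval there is one orthogonal polynomial of each degree, so $\mathbb S$ consists of two points.

## 7. Conclusion

Whether continuation finds every persistent state is decided by a linear property of the connectivity and the stimuli. For a positive definite connectivity, Theorems 4.2 and 6.1 show that one stimulus suffices for all stiffnesses and inputs exactly when the cortex is an interval and (T) holds. On a planar cortex no finite number of stimuli suffices, even when the stiffness and the contrast vary as well. For the Gaussian on the line, the bounded states have the phase portrait of a second-order differential equation.

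Three questions remain open. The hidden states constructed here use a large stiffness and a finely structured input, and we have not estimated either. For a one-dimensional Mexican hat violating (T), we do not know whether some finite number of stimuli suffices. Finally, we have not proved that the period in Theorem 5.3 is monotone in $q$, which would give an exact count of the states on an excitatory ring.

## Appendix A. Finely mixed inputs

**Lemma A.1.** *Let $G(r,t)$ be measurable in $r$, and nondecreasing and uniformly Lipschitz in $t$. Suppose it equals $0$ for $t\le-1$ and $1$ for $t\ge1$. Then there are simple functions $U_n$, never equal to zero, with property* (3.5).

*Proof.* Partition each copy of $\Omega$ into finitely many cells $C$ of diameter at most $1/n$. The average of $G(r,\cdot)$ over a cell is a continuous distribution function. It can be approximated uniformly by one with finitely many atoms, none at zero. Subdividing $C$ in the corresponding proportions gives $U_n$ such that, for all $t$,
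$$\Big|\int_C\big(\mathbf 1_{\{U_n+t>0\}}-G(r,t)\big)\,dr\Big|\le\frac{|C|}n.$$

Let $\zeta\in\mathcal F$. Bound $\zeta$ on each cell by its extreme values, and use monotonicity and the Lipschitz bound on $G$. This gives $\mathbf 1_{\{U_n+\zeta>0\}}\rightharpoonup G(\cdot,\zeta)$.

Now suppose $W_n-U_n\to0$ in measure and $\zeta_n\to\zeta$ uniformly. For any $\gamma>0$, the function $\mathbf 1_{\{W_n+\zeta_n>0\}}$ lies between $\mathbf 1_{\{U_n+\zeta\pm\gamma>0\}}$, outside a set whose measure tends to zero. It therefore has the same weak limit. Finally,
$$S(a/\sigma)=\int\mathbf 1_{\{a+\sigma z>0\}}S'(z)\,dz.$$
Taking $\zeta_n=\eta_n+\sigma_nz$ and integrating in $z$ proves (3.5). ∎

## Appendix B. A weight with a double eigenvalue

**Lemma B.1.** *If $J$ is positive definite on an interval and* (T) *fails, there is a bounded $w>0$ such that $1$ is a double eigenvalue of $Jw$.*

*Proof.* Take points $a=x_0<\dots<x_{n+1}=b$ at which the minor in (T) is negative. Contract them toward an interior point by a factor $t$. As $t\to0$, the minor is asymptotic to $\det A_n$ times two positive Vandermonde determinants. Hence this analytic function of $t$ changes sign at some point of $(0,1)$.

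Let $H$ be the Hilbert space with reproducing kernel $J$. Let $H_t$ be the subspace of functions vanishing at the contracted points $x_1,\dots,x_n$, and let $K_t$ be its kernel. Put
$$\kappa_-=K_t(x_0,x_0),\qquad\kappa_+=K_t(x_{n+1},x_{n+1}),\qquad\gamma(t)=\frac{K_t(x_0,x_{n+1})}{\sqrt{\kappa_-\kappa_+}}.$$
Then $\gamma$ equals $(-1)^n$ times the minor, times a positive factor. Choose an interval $[t_1,t_2]$ on which $|\gamma|\le1/4$ and at whose ends $\gamma$ has opposite signs.

A positive measure $\nu$ defines a compact self-adjoint operator $T_\nu g=\int J(\cdot,x)g(x)\,d\nu(x)$ on $H$. For $|u|\le1/4$ take
$$\nu=L\sum_{i=1}^n\delta_{x_i}+\frac{1+u}{\kappa_-}\delta_{x_0}+\frac{1-u}{\kappa_+}\delta_{x_{n+1}}.$$
As $L\to\infty$, Schur's formula shows that the resolvent of $T_\nu$ converges in norm to that of its compression to $H_t$, extended by zero. The convergence is uniform in $(t,u)$. The compression has rank two. In a continuous orthonormal basis of its range, its matrix is
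$$\begin{pmatrix}1+u&\gamma\sqrt{1-u^2}\\ \gamma\sqrt{1-u^2}&1-u\end{pmatrix},$$
with both eigenvalues in $(1/2,3/2)$.

Fix $L$ large. Replace the Dirac masses by narrow continuous densities and add a small positive constant. This changes $T_\nu$ arbitrarily little in norm. Its spectral subspace for $(1/2,3/2)$ is then two-dimensional. In a continuous orthonormal basis, its matrix is uniformly close to the one above.

The difference of the diagonal entries has opposite signs at $u=\pm1/4$. The off-diagonal entry has opposite signs at $t_1$ and $t_2$. By the Poincaré–Miranda theorem both vanish at some $(t,u)$, where the eigenvalue is double. Dividing the density by this eigenvalue gives $w$. ∎

## Appendix C. The sign of an orthogonal polynomial

**Lemma C.1.** *Let $0\neq P\in\mathcal P_N$ be orthogonal to $\mathcal P_{N-1}$ in $L^2(Q)$. If $g\in\mathcal P_N$ and $gP\ge0$ on $Q$, then $g$ is a nonnegative multiple of $P$.*

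*Proof.* Let $P_1$ be the product of the real irreducible factors of $P$ that have odd multiplicity and change sign in $Q$. Then $PP_1$ has constant sign on $Q$, so $P_1$ is not orthogonal to $P$. Hence $P_1$ has degree $N$. Thus $P$ is a product of distinct irreducible factors, each changing sign in $Q$.

The zero set of such a factor separates $Q$, and so has dimension $d-1$. Its singular points and its intersections with the other factors have smaller dimension. It therefore contains a smooth piece of hypersurface across which $P$ changes sign, and $g$ vanishes on this piece. A polynomial that vanishes on a $(d-1)$-dimensional part of the real zero set of an irreducible polynomial is divisible by it [5]. So $P$ divides $g$, and the conclusion follows by comparing degrees. ∎
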